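\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\qq}{{\bf q}}
\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\vv}{{\bf v}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\ntr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\sinc}{\mathop{\rm sinc}\nolimits}

\begin{document}

\title{Exact Dilute Limit of the Many-Impurity Spectrum in Fourier
Transform Scanning Tunneling Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power spectrum obtained in Fourier transform scanning tunneling
spectroscopy (FTSTS) of a disordered metal has a central peak which
single-impurity theory does not produce. Its shape has been estimated
from selected diagrams and proposed as a measure of the mean free path.
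Here, the variance of the Fourier transformed local density of states of
a 2D lattice is calculated exactly in the limit of small impurity
concentration. The result holds for pointlike impurities of any strength
and for any fixed ratio of the elastic and inelastic scattering rates,
with a proven error bound which is uniform over the Brillouin zone. No
class of diagrams is assumed to dominate. The central peak is found to
differ from the earlier estimate at leading order. Its height fixes the
ratio of the two scattering rates and its width then fixes their sum, so
that both follow from the spectrum at a single energy.
\end{abstract}

\maketitle

\section{Introduction}

A scanning tunneling microscope can map the local density of states
(LDOS) $\rho(x,\omega)$ over thousands of unit cells. Impurities imprint
standing waves on such a map, and the ridges in its Fourier transform
$\rho(\qq,\omega)=\sum_x e^{-i\qq\cdot x}\rho(x,\omega)$ trace the
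quasiparticle dispersion.\cite{sprunger} This technique, Fourier transform
scanning tunneling spectroscopy (FTSTS), is usually interpreted with the
T-matrix of a single impurity.\cite{review} A real map contains many
impurities. Their random positions make $\rho(\qq,\omega)$
noisy,\cite{capriotti,ZAH} and multiple scattering between them produces
a broad peak around $\qq=0$.\cite{ZAH,KA}

Kodra and Atkinson\cite{KA} pointed out that the quantity to average is
the variance $\langle\Delta\rho^2(\qq,\omega)\rangle=
\langle|\rho(\qq,\omega)|^2\rangle-|\langle\rho(\qq,\omega)\rangle|^2$.
The first term of their diagrammatic series is the square of the
one-impurity pattern in the self-consistent T-matrix approximation
(SCTMA). From an approximate evaluation of higher terms they obtained the
central peak
\begin{equation}
\langle\Delta\rho^2(\qq,\omega)\rangle\propto
\frac{1}{\sqrt{1+(q\ell/2)^2}},\qquad \ell=\frac{v_F}{\gamma+\eta},
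\label{old}
\end{equation}
where $\gamma$ and $\eta$ are the elastic and inelastic scattering rates.
The prefactor was left as a fitting parameter, and only the sum of the
rates could be extracted.

More is known in special regimes. For diffusive motion,
$\gamma\gg\eta$, the LDOS correlation function has a short-range part,
known to logarithmic accuracy in 2D, and a long-range part built from two
diffusion propagators.\cite{AS,mirlin} Liz\'ee {\em et al.}\cite{lizee}
have used diffusive LDOS fluctuations to probe both scattering rates in a
lead monolayer. For the total density of states, which is the point
$\qq=0$, closed impurity ladders have been summed beyond the diffusion
approximation,\cite{AG} and ballistic wavefunction correlations have been
studied with the sigma model.\cite{mirlin,GM} These treatments select
diagrams or a saddle point and do not bound what is left out.

Results with error bounds concern other models or other observables. The
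Altshuler-Shklovskii formulas have been proved for random band
matrices,\cite{EK} and the Boltzmann equation has been derived for dilute
scatterers in three dimensions.\cite{EE} For a weak random potential,
Black {\em et al.}\cite{BDH} proved self-averaging of the Green's function
and quantum diffusion in dimensions $d\geq2$, and Yang and Yin\cite{YY}
have recently proved delocalization and Wigner-Dyson statistics on finite
lattices with $d\geq3$. Dilute strong impurities lie outside these
weak-potential theories, since the Green's function near an impurity
differs from its average by an amount of order one. To our knowledge,
there is no controlled calculation of the central peak for either kind of
disorder, and its line shape at general $q\ell$ and $\gamma/\eta$ has not
been given.

The purpose of this paper is to provide both, for dilute impurities of
arbitrary strength. The model is described in Sec.~\ref{model}, and the
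main result, Eq.~(\ref{main}), is stated in Sec.~\ref{diagrams}. It is
proved in Secs.~\ref{flow} and \ref{variance} by adding the impurities one
at a time while withdrawing the SCTMA self-energy. In Sec.~\ref{peak} we
find the line shape which replaces Eq.~(\ref{old}) and show how it
determines $\gamma$ and $\eta$. Section~\ref{summary} summarizes the
results and their limitations.

\section{Theory and Calculations}

\subsection{Model}
\label{model}

We take a periodic square lattice with $N=L^2$ sites, labelled $x,y,u$,
and the Hamiltonian
\[
H=H_0+V_0\sum_x\nu_x|x\rangle\langle x|.
\]
The impurity positions are uncorrelated, so that the $\nu_x$ are
independent Poisson variables with mean $n$. The strength $V_0\neq0$ is
fixed and arbitrary. As in Ref.~\onlinecite{KA}, inelastic scattering
enters as a uniform self-energy: $\cG^\pm=(\omega\pm i\eta-H)^{-1}$ and
$\rho(x,\omega)=-{\rm Im}\,\cG^+_{xx}/\pi$. We study
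\[
S(\qq)=N^{-1}\langle\Delta\rho^2(\qq,\omega)\rangle
\]
as $n\to0$, with $\eta/n$ in any fixed compact subset of $(0,\infty)$ and
$L\geq L_0=\lceil n^{-1}\ln^2n\rceil$. The last condition makes the map
larger than the mean free path.

We assume that the dispersion $\epsilon_\kk$ of $H_0$ is a real, even
trigonometric polynomial, that the contour $\epsilon_\kk=\omega$ is a
single closed curve with nonzero velocity $\vv$ and curvature $\kappa$,
and that $\omega-\epsilon_\kk$ is irreducible as a Laurent polynomial in
$e^{ik_x},e^{ik_y}$. The band of Ref.~\onlinecite{KA} at $\omega=0$ is an
example. Its contour is
$(\frac{10}9-\cos k_x)(\frac{10}9-\cos k_y)=\frac{155}{162}$, on which both
cosines are at most $\frac{25}{38}$. In this range
$\ln(\frac{10}9-\cos k)$ has a negative second derivative, which gives the
geometric conditions. Irreducibility follows because the solution for
$e^{ik_y}$ has a square-root branch point at $\cos k_x=\frac{25}{38}$.

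Below, $C$ and $c$ are positive constants independent of $n$, $L$ and
$\qq$. We fix a small $\varepsilon>0$ and write $a\lesssim b$ for
$a\leq Cn^{-C'\varepsilon}b$, where $C'$ is a pure number. Terms smaller
than every power of $n$ are called negligible and are dropped. We write
$\int_\kk=\int d^2k/(2\pi)^2$, $\|\cdot\|_p$ for the $\ell^p$ norm,
$\|\cdot\|_{p\to p'}$ for the corresponding operator norms, and
$\|\cdot\|=\|\cdot\|_{2\to2}$.

The retarded SCTMA equations are
\begin{equation}
G(\kk)=\frac1{\zeta-\epsilon_\kk},\qquad
\zeta=\omega+i\eta-nT,\qquad
T=\frac{V_0}{1-V_0g},\qquad g=\int_\kk G(\kk).
\label{sctma}
\end{equation}
The function $g(\zeta)$ continues analytically through the real axis near
$\omega$, where ${\rm Im}\,g=-\pi N_0\neq0$, so these equations are solved
by iteration for small $n$. We set $\gamma=-n\,{\rm Im}\,T$ and
$\Gamma=\gamma+\eta$. With $G(x)=\int_\kk e^{i\kk\cdot x}G(\kk)$,
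Parseval's theorem gives
\begin{equation}
n|T|^2\sum_x|G(x)|^2=\gamma/\Gamma\equiv a<1 .
\label{albedo}
\end{equation}
If $f$ denotes multiplication by $f_x=e^{-i\qq\cdot x}$, then
$(GfG)_{xy}=e^{-i\qq\cdot(x+y)/2}\Lambda_\qq(x-y)$, where
\[
\Lambda_\qq(x)=\int_\kk e^{i\kk\cdot x}G(\kk+\qq/2)G(\kk-\qq/2)
\]
is even in both $x$ and $\qq$.

We need several properties of this effective medium. The standard
far-field formula,\cite{koster} obtained by taking the residue across the
contour and using steepest descents along it, is
\begin{equation}
G(x)=|x|^{-1/2}e^{i\kk(\hat x,\zeta)\cdot x}
\left[G_\infty(\hat x,\zeta)+O(|x|^{-1})\right].
\label{far}
\end{equation}
Here $\kk(\hat x,\zeta)$ is the point of the contour at which $\vv$ points
along $x$. At real $\zeta$ one has
$|G_\infty|^2=1/(2\pi v^2\kappa)$ and
$\hat x\cdot\partial_\zeta\kk=1/v$. The formula is uniform and analytic for
complex $\zeta$ near $\omega$ and under small changes of the band, so it
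may be differentiated in $\zeta$. A Feynman parameter gives
\begin{equation}
\Lambda_\qq(x)=-\int_{-1/2}^{1/2}d\theta\,\partial_\zeta G_\theta(x),
\label{feyn}
\end{equation}
where $G_\theta$ belongs to the band
$(\frac12+\theta)\epsilon_{\kk+\qq/2}+(\frac12-\theta)\epsilon_{\kk-\qq/2}$.
Hence, for $q$ below a small constant $q_0$,
\begin{equation}
|G(x)|\leq C(1+|x|)^{-1/2}e^{-cn|x|},\qquad
|\Lambda_\qq(x)|\leq C(1+|x|)^{1/2}e^{-cn|x|}.
\label{decay}
\end{equation}
In particular, periodic images make a negligible contribution to $G$ when
$L\geq L_0$.

For $\qq$ in the Brillouin zone with $q\geq q_0$, the contour and its
translate by $\qq$ can only cross transversally or touch with opposite
curvatures. On each nearby contour, the arcs where
$|\epsilon_{\kk+\qq}-{\rm Re}\,\zeta|<E$ therefore have length at most
$C\sqrt E$. Integrating along and then across the contours gives
\begin{equation}
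\int_\kk|G(\kk)G(\kk+\qq)|\leq Cn^{-1/2}|\ln n|,\qquad q\geq q_0 .
\label{nest}
\end{equation}
It follows that, for all $\qq$ and $\pp$,
\begin{equation}
|\Lambda_\qq(x)|\lesssim n^{-1/2},\qquad
\|G\|_4^4+\|\eta\Lambda_\qq\|_4^4\leq C\ln^2n,\qquad
\eta\Big|\int_\kk G(\kk)G(\kk+\qq)G(\kk+\pp)\Big|\lesssim n^{-1/2}.
\label{init}
\end{equation}
The second bound uses $\|\eta\Lambda_\qq\|_2^2\leq\|G\|_2^2\leq C/n$. In
the third, if $p$ or $q$ exceeds $q_0$ we use Eq.~(\ref{nest}) and
$\eta|G(\kk)|\leq1$. Otherwise, Feynman parameters turn the integral into
an average of $\frac12\partial_\zeta^2g$ over nearby bands, which is
bounded.

Finally, we need to know that a finite cluster of impurities has no
arbitrarily sharp resonance. Let $\cC$ be a set of at most $M$ sites and
$V$ the potential of at most $M$ impurities placed on it. Then, for small
$n$ and as a matrix on $\cC$,
\begin{equation}
\|(1-GV)^{-1}\|\leq C_M ,
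\label{cluster}
\end{equation}
whatever the positions. Suppose this failed along a sequence with
$n\to0$. On a subsequence, each separation is constant or diverges, and by
Eq.~(\ref{decay}) the matrix tends to a block-diagonal one. Some block then
has a null vector, $\psi=G_0\phi$ with $\phi=V\psi\neq0$, where
$G_0=(\omega+i0-H_0)^{-1}$. Since $\phi^\dagger G_0\phi=\psi^\dagger V\psi$
is real, the Fourier transform of $\phi$ vanishes on the contour. By
irreducibility it is divisible by $\omega-\epsilon_\kk$, as in the argument
of Kuchment and Vainberg.\cite{KV} Thus $\psi=G_0\phi$, extended to the
whole lattice, has finite support. The convex hull of the support of
$\phi=(\omega-H_0)\psi$ is then strictly larger than that of $\psi$, which
contradicts $\phi=V\psi$.

\subsection{Diagrammatic Form of the Result}
\label{diagrams}

Let $\sigma=+$ label the retarded quantities above and $\sigma=-$ their
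complex conjugates, and put $\mu=nT^\sigma T^{\sigma'}$. We define one rung
of the impurity ladder with zero, one and two LDOS vertices:
\begin{align}
W(\pp)&=\mu\sum_xe^{-i\pp\cdot x}G^\sigma(x)G^{\sigma'}(x),&
Y(\pp)&=\mu\sum_xe^{-i\pp\cdot x}\Lambda^\sigma_\qq(x)G^{\sigma'}(x),
\nonumber\\
Z(\pp)&=\mu\sum_xe^{-i\pp\cdot x}\Lambda^\sigma_\qq(x)
\Lambda^{\sigma'}_\qq(x),&
Y'(\pp)&=\mu\sum_xe^{-i\pp\cdot x}G^\sigma(x)\Lambda^{\sigma'}_\qq(x).
\label{rungs}
\end{align}
Closing the ladder into a ring gives
\begin{equation}
\Pi^{\sigma\sigma'}(\qq)=\int_\pp\left\{\frac{W(\pp)Z(\pp)}{1-W(\pp)}
+\left[\frac1{[1-W(\pp+\frac\qq2)][1-W(\pp-\frac\qq2)]}-1\right]
Y(\pp)Y'(\pp)\right\}.
\label{Pi}
\end{equation}
The principal result of this paper is that, under the assumptions of
Sec.~\ref{model},
\begin{equation}
S(\qq)=\frac n{\pi^2}\left[{\rm Im}\,T\Lambda_\qq(0)\right]^2
+\frac1{\pi^2}{\rm Re}\left[\Pi^{+-}(\qq)-\Pi^{++}(\qq)\right]
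+O(n^{1/13}),
\label{main}
\end{equation}
uniformly in $L\geq L_0$ and in all allowed $\qq$.

The first term is the leading-order expression of
Ref.~\onlinecite{KA}. It is of order one on the nesting ridges, where
$\Lambda_\qq(0)\sim n^{-1/2}$. For $q\geq q_0$, Eq.~(\ref{nest}) gives
$\|\eta\Lambda_\qq\|_2^2\lesssim n^{-1/2}$, so that
$|\Pi|\leq C\|G\|_4^2\|\eta\Lambda_\qq\|_4^2\lesssim n^{1/4}$.
Equation~(\ref{main}) thus proves that the SCTMA ridges are asymptotically
exact. For $q\sim n$ the first term is only $O(n)$, while $\Pi^{+-}$ is of
order one and rings of every length contribute to it.
Equation~(\ref{old}) results if one replaces $Z(\pp)$ by $Z(0)$ and omits
the $YY'$ term. Neither step is controlled, because $Z$ varies on the same
scale as $W$ and the two terms of Eq.~(\ref{Pi}) are of the same order in
$n$.

\subsection{Flow Method}
\label{flow}

To prove Eq.~(\ref{main}) we interpolate between the effective medium and
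the disordered system. For Gaussian disorder this is the method of random
characteristics,\cite{vSW} which has been developed for band
matrices\cite{band} and for the weakly disordered Anderson
model.\cite{YY} The idea of controlling the error by the sum of fourth
powers of the Green's function comes from
Refs.~\onlinecite{BDH} and \onlinecite{YY}. Here the flow has jumps of order
one, which will be handled with Eq.~(\ref{cluster}). Until the end of
Sec.~\ref{variance} we take $L=L_0$, so that
$n^{-2}\leq N\lesssim n^{-2}$.

Let impurities arrive at each site at rate $n$ during a fictitious time
$0\leq t\leq1$, let $V_t$ be their potential, and define
\begin{equation}
A(t)=\left[\omega+i\eta-(1-t)nT-H_0-V_t-s\eta f\right]^{-1}
=\cG_t+s\eta\,\cG_tf\cG_t .
\label{A}
\end{equation}
The source $s$ is a formal variable with $s^2=0$. The modulus of
$a_0+sa_1$ means $(|a_0|^2+|a_1|^2)^{1/2}$, and $\partial_s$ extracts
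$a_1$. The matrix $A$ is symmetric, and $\cG_t$ runs from $G$ at $t=0$ to
$\cG^+$ at $t=1$. Also $\|\cG_t\|\leq1/\eta$, so $\|A\|\leq C/n$.

Between arrivals $dA/dt=-nTA^2$. An arrival at $u$ adds
\[
J^u_{xy}=A_{xu}T_uA_{uy},\qquad T_u=V_0/(1-V_0A_{uu}).
\]
If $\cL$ denotes the generator, that is, the conditional mean rate of
change, then
\begin{equation}
R\equiv\cL A=nA\diag(T_u-T)A,\qquad T_u-T=T_uT\delta_u,\qquad
\delta_u=A_{uu}-g .
\label{drift}
\end{equation}
Any function of $A$, less its initial value and the time integral of its
drift, is a martingale. We use Freedman's inequality in matrix
form:\cite{freedman} a $d_1\times d_2$ martingale whose jumps have norm at
most $b$, and whose two predictable quadratic variations have norm at most
$w^2$, exceeds $z$ in norm with probability at most
$(d_1+d_2)\exp[-z^2/(2w^2+2bz/3)]$. Such a martingale is therefore
$\lesssim b+w$ except with negligible probability.

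Write $A_x$ for a row of $A$, $K_{xy}=|A_{xy}|^2$, $X_x=\|A_x\|_4^4$ and
$r=n^{-1/4}$. We claim that, outside an event of probability $O(n^{100})$,
the following hold for all $t$, $x$ and $y$:
\begin{equation}
\text{(i) }|A_{xy}|,|T_x|\leq C_*;\qquad
\text{(ii) }|A_{xy}|\leq n^{1/10}\text{ if }|x-y|>r;\qquad
\text{(iii) }X_x\leq n^{-\varepsilon}.
\label{boot}
\end{equation}
The constant $C_*$ is fixed below. The bounds hold at $t=0$ by
Eqs.~(\ref{decay}) and (\ref{init}). We stop the flow at the first time
$\tau$ at which one fails, and show that all three hold with a margin up
to and including $\tau$. Since the paths are right-continuous, this proves
the claim.

We first bound the drift for $t<\tau$. The Ward identity
$\cG_t\cG_t^\dagger=(\cG_t^\dagger-\cG_t)/2i\eta_t$, with
$\eta_t=\eta+(1-t)\gamma$, and (i) give
\begin{equation}
\sum_yK_{xy}\leq C/n,\qquad\text{and hence}\qquad\|K\|\leq C/n .
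\label{ward}
\end{equation}
Split $\cG_t$ into its entries above and below $n^{1/3}$ in modulus. By
(iii), the rows of the first part have $\ell^1$ norm $\lesssim n^{-1}$ and
$\ell^2$ norm $\lesssim n^{-1/3}$. The latter bounds its $1\to2$ and
$2\to\infty$ norms. The second part has $1\to\infty$ norm at most
$n^{1/3}$ and $2\to2$ norm $\lesssim n^{-1}$. Riesz-Thorin interpolation,
applied to each part, gives $\|\cG_t\|_{4/3\to4}\lesssim n^{-1/3}$. Since
$\|\cG_t\|_{2\to4}^2=\|\cG_t\cG_t^\dagger\|_{4/3\to4}$ and
$A=\cG_t(1+s\eta f\cG_t)$, the Ward identity yields
\begin{equation}
\|A\|_{2\to4}\lesssim n^{-2/3}.
\label{24}
\end{equation}

Now consider the vector $\delta=(\delta_x)$. Initially
$\|\delta\|_2\lesssim(Nn)^{1/2}\lesssim n^{-1/2}$ by Eq.~(\ref{init}). Its
jumps have norm at most $CX_u^{1/2}\lesssim1$ and occur at total rate
$nN\lesssim n^{-1}$, so its martingale part is $\lesssim n^{-1/2}$. Its
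drift $R_{xx}=n\sum_uA_{xu}^2(T_u-T)$ has norm at most $C\|\delta\|_2$ by
Eq.~(\ref{ward}). Gronwall's inequality and (i) then give
\begin{equation}
\|\delta\|_2\lesssim n^{-1/2},\qquad\|\delta\|_4\lesssim n^{-1/4}.
\label{delta}
\end{equation}
The row $R_x$ is $nA$ applied to the vector $(T_u-T)A_{ux}$, whose
$\ell^2$ norm is at most $C\|\delta\|_4X_x^{1/4}$. Also
$|R_{xy}|\leq Cn\|\delta\|_2(X_xX_y)^{1/4}$. Therefore
\begin{equation}
|R_{xy}|\lesssim n^{1/2},\qquad\|R_x\|_2\lesssim n^{-1/4},\qquad
\|R_x\|_4\lesssim n^{1/12}.
\label{R}
\end{equation}

Next we recover (iii). A Taylor expansion of $|A_{xy}+J^u_{xy}|^4$ gives
\[
\cL X_x\leq4X_x^{3/4}\|R_x\|_4
+Cn\sum_{u,y}\left(K_{xy}K_{xu}K_{uy}+K_{xu}^2K_{uy}^2\right)
\leq C(1+X_x),
\]
because the two sums are at most $\|K\|X_x$ and $n^{-2\varepsilon}$. By
H\"older's inequality, an arrival at $u$ changes $X_x$ by at most
$C|A_{xu}|(X_x+X_u)$. For $\Phi=\sum_x(1+X_x)^m$, with fixed $m\geq2$, a
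second Taylor expansion therefore gives
\[
\cL\Phi\leq C_m\Phi+C_mn\sum_{x,u}K_{xu}
\left[(1+X_x)^m+(1+X_u)^m\right]\leq C_m'\Phi .
\]
Thus $e^{-C_m't}\Phi$, stopped at $\tau$, is a supermartingale. By the
maximal inequality and Eq.~(\ref{init}), some $X_x$ reaches
$n^{-\varepsilon}/2$ by time $\tau$ with probability at most
$C_m''N(n^\varepsilon\ln^2n)^m$. This is $O(n^{100})$ for large $m$.

It remains to recover (i) and (ii). For given $x,y$, call a site near if
it is within $r$ of $x$ or $y$. By (ii), every other arrival changes
$A_{xy}$ by $O(n^{1/5})$. The martingale formed from these far arrivals
has quadratic variation at most $Cn\sup_t(X_xX_y)^{1/2}\lesssim n$, and is
thus $\lesssim n^{1/5}$. The near sites contribute
$O(nr^2)=O(n^{1/2})$ to the drift. With Eq.~(\ref{R}) we obtain, for
$t\leq\tau$,
\begin{equation}
A_{xy}(t)=A_{xy}(0)+\sum_{\text{near arrivals}}A_{xu}T_uA_{uy}+O(n^{1/6}),
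\label{near}
\end{equation}
where each term is evaluated just before the arrival.

The probability that some disc of radius $Mr$ receives $M$ impurities is
at most $CN(nr^2)^M$, which is $O(n^{100})$ for $M=210$. Let $\cC$ consist
of $x$, $y$, and all impurity sites of the final configuration which can be
reached from them by steps of length at most $r$ through impurity sites.
Outside the event just excluded, $\cC$ holds fewer than $2M$ impurities.
For any pair of sites in $\cC$, all near arrivals lie in $\cC$. The other
arrivals in $\cC$ may be added to the sum in Eq.~(\ref{near}) at a cost
$O(n^{1/5})$. Up to the error term, Eq.~(\ref{near}) is then the exact
recursion for adding the impurities of $\cC$ to the fixed medium $A(0)$.
The solution of that recursion is the matrix
$A^\cC=[1-A(0)V_t]^{-1}A(0)$, with all factors restricted to $\cC$.

By Eq.~(\ref{cluster}), $A^\cC$ is bounded, and remains so when up to two
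more impurities are added on $\cC$. The corresponding $T^\cC_u$ equals
$V_0+V_0^2A^\cC_{uu}$ evaluated with one more impurity at $u$, so it is
bounded too. We choose $C_*$ to be twice the larger of these bounds. Since
$1/T_u=1/V_0-A_{uu}$, induction over the fewer than $2M$ arrivals gives
\begin{equation}
A_{xy}=A^\cC_{xy}+O(n^{1/6}),\qquad T_x=T_x^\cC+O(n^{1/6}),
\label{local}
\end{equation}
which improves (i). If $|x-y|>r$, then $\cC$ splits into two parts,
containing $x$ and $y$ respectively, which are at least $r/(2M+2)$ apart.
The entries of $A(0)$ between them are $O(n^{1/8})$ by
Eqs.~(\ref{decay}) and (\ref{init}). Applying Eq.~(\ref{cluster}) to each
part gives $A^\cC_{xy}=O(n^{1/8})$, which improves (ii). This proves
Eq.~(\ref{boot}), and with it Eqs.~(\ref{ward})--(\ref{local}) for all
$t\leq1$.

Two consequences of Eq.~(\ref{local}) will be needed:
\begin{equation}
|\partial_sA_{xy}|\leq Cn^{1/6},\qquad
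|(1-T_xT_yA_{xy}^2)^{-1}|\leq C .
\label{extra}
\end{equation}
The first holds because $|\partial_sA^\cC_{xy}|\lesssim n^{1/2}$ by
Eq.~(\ref{init}). The second quantity is the factor by which $T_y$ changes
when an impurity is added at $x$, and this is bounded for $A^\cC$.

\subsection{Evaluation of the Variance}
\label{variance}

Put $F={\rm Tr}\,f\cG^\sigma$ and $F'={\rm Tr}\,f^*\cG^{\sigma'}$, so that
\begin{equation}
S(\qq)=-\frac1{4\pi^2}\sum_{\sigma,\sigma'}\sigma\sigma'I^{\sigma\sigma'},
\qquad NI^{\sigma\sigma'}=\langle FF'\rangle
-\langle F\rangle\langle F'\rangle .
\label{SI}
\end{equation}
Let $\langle\ldots\rangle_\lambda$ be an average in which $F$ and $F'$ are
evaluated in two samples. The samples share impurities of concentration
$\lambda n$, and each has independent ones of concentration
$(1-\lambda)n$. Let $\nabla_xF$ be the change in $F$ when an impurity is
added at $x$. Differentiating the Poisson weights gives
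$\partial_\lambda\langle FF'\rangle_\lambda=
n\sum_x\langle\nabla_xF\,\nabla_xF'\rangle_\lambda$. Taylor's formula then
gives a form of the Poisson covariance identity,\cite{LP}
\begin{equation}
I^{\sigma\sigma'}=\frac nN\sum_x\langle\nabla_xF\rangle
\langle\nabla_xF'\rangle+\frac{n^2}N\int_0^1d\lambda\,(1-\lambda)
\sum_{x,y}\langle\nabla_x\nabla_yF\;\nabla_x\nabla_yF'\rangle_\lambda .
\label{cov}
\end{equation}
This is exact.

We run the flow in both samples, with shared arrivals at rate
$\lambda n$. Let $A$ be the matrix (\ref{A}) of the first sample, retarded
or advanced according to $\sigma$. Let $B$ be that of the second, with
$\sigma'$, $f^*$ and an independent source $s'$. Primes mark quantities
belonging to $B$, and $T,T'$ now stand for $T^\sigma,T^{\sigma'}$.
Section~\ref{flow} applies to each sample. The bounds
$\|A\|,|T_u|\leq C/n$ hold for every configuration, so the exceptional
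event contributes less than $n$ to each average below.

Since $\eta F=\partial_s\ln\det A(1)$, the determinant formulas for
perturbations of rank one and two give
\begin{equation}
\eta\nabla_xF=-\partial_s\ln(1-V_0A_{xx}),\qquad
\eta\nabla_x\nabla_yF=-\partial_s\ln(1-T_xT_yA_{xy}^2).
\label{grad}
\end{equation}
The second formula also holds for $x=y$. By Eq.~(\ref{extra}), it differs
from $T^2\partial_s(A_{xy}^2)$ by at most
$CK_{xy}(n^{1/6}+|\delta_x|+|\delta_y|)$. Write $\ntr=N^{-1}{\rm Tr}$ and
$\|O\|_{\rm hs}^2=N^{-1}\sum_{x,y}|O_{xy}|^2$. In this norm the main term
is $\lesssim1$ and the error is $\lesssim n^{1/6}$, by (iii) and
Eq.~(\ref{delta}). With the entrywise product
$P_{xy}=(A\circ B)_{xy}=A_{xy}B_{xy}$, the second term of Eq.~(\ref{cov})
is therefore
\begin{equation}
\frac{\mu^2}{\eta^2}\,\partial_s\partial_{s'}
\int_0^1d\lambda\,(1-\lambda)\langle\ntr P(1)^2\rangle_\lambda ,
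\label{second}
\end{equation}
up to an error $\lesssim n^{1/6}$.

We first show that $P$ is close in operator norm to the ladder sum
\[
\bar P(t)=P_0(1-\lambda t\mu P_0)^{-1},\qquad P_0=P(0),
\]
which solves $d\bar P/dt=\lambda\mu\bar P^2$. The inverse is bounded by
Eq.~(\ref{albedo}). Both $P$ and $\bar P$ have operator norm at most $C/n$
and $\|\cdot\|_{\rm hs}\lesssim1$. The drift of $P$ is
\[
\cL P=\lambda\mu P^2+R\circ B+A\circ R'
+\lambda nP\diag(T_uT'_u-TT')P .
\]
The rows and columns of $R\circ B$ have $\ell^1$ norm at most
$C\|R_x\|_2\|B_x\|_2\lesssim n^{-3/4}$. This bounds its operator norm, and
the same holds for $A\circ R'$. Bounding the operator norm by the
Frobenius norm, we also have
\begin{equation}
\|P\diag(T_uT'_u-TT')\|\lesssim\|\delta\|_2+\|\delta'\|_2
\lesssim n^{-1/2},
\label{PT}
\end{equation}
so the last term of $\cL P$ is $\lesssim n^{-1/2}$.

The jumps of $P$ are sums of $J^u\circ B$, $A\circ J'^u$ and
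$J^u\circ J'^u$, all of which are symmetric matrices. The first is
$T_uD_uBD_u$, where $D_u$ is the diagonal matrix with entries $A_{ux}$.
Its norm is $\lesssim n^{-2/3}$, because
$\|D_uB\|\leq C\|A_u\|_4\|B\|_{2\to4}$. For a unit vector $\psi$,
Eq.~(\ref{ward}) bounds the quadratic variation by
\[
Cn\sum_u\|D_uBD_u\psi\|_2^2\lesssim n^{-4/3}\,n\sum_u\|D_u\psi\|_2^2
\lesssim n^{-4/3}.
\]
The second jump is treated in the same way. The third has entries
$T_uT'_uP_{xu}P_{uy}$, norm $\lesssim1$, and quadratic variation
$\lesssim n\|P\|^2\leq C/n$. The martingale part of $P$ is thus
$\lesssim n^{-2/3}$. Since $|\mu|\,\|P^2-\bar P^2\|\leq C\|P-\bar P\|$,
Gronwall's inequality gives
\begin{equation}
\|P-\bar P\|\lesssim n^{-3/4}.
\label{ladder}
\end{equation}
The argument also applies to $B=A$, with $\lambda=1$ and $s'=s$. In that
case $\|P_0\|\lesssim n^{-1/2}$ by the first and third bounds of
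Eq.~(\ref{init}). Hence
\begin{equation}
\|A\circ A\|\lesssim n^{-3/4},\qquad\|B\circ B\|\lesssim n^{-3/4}.
\label{AA}
\end{equation}

Equation~(\ref{ladder}) does not permit us to replace $\ntr P^2$ by
$\ntr\bar P^2$, since the individual entries of $P$ fluctuate strongly. It
does determine the drift of $\ntr P^2$. Expanding $(A+J)^2(B+J')^2$ entry
by entry, we find
\begin{align*}
\cL\ntr P^2=\frac1N\sum_{x,y}\Big\{&2AB^2R+2A^2BR'
+n\sum_u\left(B^2J^2+A^2J'^2\right)\\
&+\lambda n\sum_u\left(4ABJJ'+2BJ^2J'+2AJJ'^2+J^2J'^2\right)\Big\},
\end{align*}
where every factor carries the indices $xy$. We bound the terms in turn.
Those containing $R$ or $R'$ are $\lesssim n^{1/12}$, by H\"older's
inequality and Eq.~(\ref{R}). The term $B^2J^2$ equals
$n\ntr[(B\circ B)(A\circ A)\diag(T_u^2)(A\circ A)]$, which is
$\lesssim n\|A\circ A\|\lesssim n^{1/4}$, and $A^2J'^2$ is similar. In the
terms cubic in the jumps, the sum over $y$ is $\lesssim1$ by (iii). The
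remaining factor is at most
$Cn\sum_u(|A_{xu}|^3+|B_{xu}|^3)\lesssim n^{1/2}$, by (iii) and
Eq.~(\ref{ward}). The quartic term is $\lesssim n$.

This leaves $4\lambda n\ntr[P^2\diag(T_uT'_u)P]$. By Eqs.~(\ref{PT}) and
(\ref{ladder}), and the inequality
$|\ntr O_1O_2O_3|\leq C\|O_1\|\,\|O_2\|_{\rm hs}\|O_3\|_{\rm hs}$, it equals
\[
4\lambda\mu\ntr\bar P^3=2\,\frac d{dt}\ntr\bar P^2
\]
up to an error $\lesssim n^{1/4}$. Averaging and integrating over $t$, we
obtain
\begin{equation}
\left|\langle\ntr P(1)^2\rangle_\lambda-2\ntr\bar P(1)^2+\ntr P_0^2\right|
\lesssim n^{1/12}.
\label{rayleigh}
\end{equation}
The factor 2 accounts for both ladder and maximally crossed diagrams.

We insert this in Eq.~(\ref{second}) and integrate the power series in
$\lambda$. The result is
$\eta^{-2}\partial_s\partial_{s'}\ntr h(\mu P_0)$, where
\[
h(w)=\frac{w^2}2+2\sum_{m\geq3}\frac{w^m}m,\qquad
h'(w)=\frac{2w}{1-w}-w .
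\]
In a plane-wave basis, the parts of $\mu P_0$ proportional to $1$ and
$ss'$ are diagonal, with eigenvalues $W$ and $\eta^2Z$. The parts
proportional to $s$ and $s'$ connect $\pp\pm\qq/2$ in opposite directions,
with amplitudes $\eta Y$ and $\eta Y'$. With $W_\pm=W(\pp\pm\qq/2)$,
\[
\eta^{-2}\partial_s\partial_{s'}\ntr h(\mu P_0)
=\int_\pp\left[h'(W)Z+\frac{h'(W_+)-h'(W_-)}{W_+-W_-}\,YY'\right]
=2\Pi^{\sigma\sigma'}.
\]
The last step uses $\int_\pp WZ=\int_\pp YY'$, which is Parseval's theorem.
Replacing the momentum sum by an integral causes a negligible error,
because by Eqs.~(\ref{albedo}) and (\ref{decay}) the ladder decays as
$e^{-cn|x|}$.

We turn to the first term of Eq.~(\ref{cov}). A translation changes the
$s$ part of $A$ only by a phase, so $\langle|\delta_x|^2\rangle$ and
$|\langle R_{xx}\rangle|$ do not depend on $x$. Equation~(\ref{delta}) then
gives $\langle|\delta_x|^2\rangle\lesssim n$. The vector $(R_{xx})$ has
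norm at most $Cn\|A\circ A\|\,\|\delta\|_2\lesssim n^{-1/4}$, so
$|\langle R_{xx}\rangle|\lesssim n^{3/4}$. By Eq.~(\ref{grad}),
$\eta\nabla_xF=T\partial_s\delta_x+O(|\delta_x|^2)$. Integrating the drift
of $\delta_x$, we find
\[
|\langle\nabla_xF\rangle-f_xT\Lambda^\sigma_\qq(0)|\lesssim n^{-1/4}.
\]
By Eq.~(\ref{init}), the first term of Eq.~(\ref{cov}) is thus
$\mu\Lambda^\sigma_\qq(0)\Lambda^{\sigma'}_\qq(0)$ up to an error
$\lesssim n^{1/4}$. Substitution in Eq.~(\ref{SI}) gives Eq.~(\ref{main})
for $L=L_0$, with an error $\lesssim n^{1/12}$.

For larger $L$ we use the Combes-Thomas bound\cite{CT}
$|\cG^\pm_{xy}|\leq C\eta^{-1}e^{-c\eta|x-y|}$, which holds for every
potential. By the resolvent identity, the LDOS depends on the lattice
beyond a distance $d$ only through terms $O(n^{-C}e^{-cnd})$. Hence, up to
negligible terms, $S(\qq)$ is an $L$-independent trigonometric polynomial
of degree less than $L_0/2$ in each component of $\qq$. The same is true of
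the explicit terms in Eq.~(\ref{main}), by the decay of $G$ and of the
ladder. Such a polynomial is bounded by $C\ln^2L_0$ times its maximum on
the $L_0\times L_0$ grid. Taking $\varepsilon$ small completes the proof of
Eq.~(\ref{main}).

\subsection{The Central Peak}
\label{peak}

We now let $n\to0$ with $\qq/n$ and $\eta/n$ fixed. Write $x=\vv t$, where
$t$ now denotes a time of flight, and let an overbar denote the average
over the contour with weight $dk/v$. Since $d^2x=v^2\kappa\,t\,dt\,dk$,
Eqs.~(\ref{far}) and (\ref{feyn}) give, for $|x|\sim1/n$,
\begin{equation}
n|T|^2\sum_x|G(x)|^2(\ldots)\to
2\gamma\int_0^\infty dt\,e^{-2\Gamma t}\,\overline{(\ldots)},\qquad
\Lambda_\qq(x)\to-it\,G(x)\sinc(\qq\cdot x/2),
\label{semi}
\end{equation}
where $\sinc z=\sin z/z$. In the second formula we have used the fact that
the band in Eq.~(\ref{feyn}) is $\epsilon_{\kk+\theta\qq}+O(q^2)$.

The bounds (\ref{decay}) provide dominated convergence. In the $+-$
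channel, the rescaled real-space kernel of $W$ converges in $L^1$, those of
$Y$ and $Y'$ in $L^2$, and that of $Z$ uniformly. Since the ladder converges
geometrically, the limit may be taken inside Eq.~(\ref{Pi}). With
$b_\pp=(2\Gamma+i\vv\cdot\pp)^{-1}$, the limiting rungs are
\begin{equation}
W=2\gamma\,\overline{b_\pp},\qquad
YY'=\left(2\gamma\,\overline{b_{\pp+\qq/2}b_{\pp-\qq/2}}\right)^2,\qquad
Z=2\gamma\,\overline{b_\pp^2(b_{\pp+\qq}+b_{\pp-\qq})},
\label{boltz}
\end{equation}
and $\pp$ runs over the plane.

In the $++$ channel $|W|\lesssim n^{1/2}$, so only the shortest ring,
$n^2T^4\sum_xG(x)^2\Lambda_\qq(x)^2$, can survive. Its summand is an
integrable envelope on the scale $1/n$ times
$e^{4i\kk(\hat x,\omega)\cdot x}$. The gradient of the phase is
$4\kk(\hat x,\omega)$, which is a reciprocal lattice vector for at most
finitely many directions. Summing over blocks of side $n^{-1/4}$ shows that
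this term tends to zero. We conclude that
\begin{equation}
S(\qq)\to\Pi^{+-}(\qq)/\pi^2 ,
\label{limit}
\end{equation}
with the rungs (\ref{boltz}). For a given band, this limit depends only on
$a=\gamma/\Gamma$ and $\qq/\Gamma$. In particular, at fixed $a$ the height
of the peak is independent of the concentration and strength of the
impurities.

To compare with Eq.~(\ref{old}), we evaluate the limit for an isotropic
contour. We measure momenta in units of $2/\ell$ and write
$\QQ=\qq\ell/2$, $\pp'=\pp+\QQ$, $\xi=(\beta^2+p^2)^{1/2}$ and
$\xi'=(1+p'^2)^{1/2}$. The angular average of
$(\beta+i\hat\vv\cdot\pp)^{-1}$ is $1/\xi$, and a Feynman parameter then
gives
\[
\chi\equiv\overline{(\beta+i\hat\vv\cdot\pp)^{-1}(1+i\hat\vv\cdot\pp')^{-1}}
=\frac{1/\xi+1/\xi'}{\xi\xi'+\pp\cdot\pp'+\beta}.
\]
The two parts of $Z$ contribute equally to Eq.~(\ref{Pi}), and each is
obtained from $-\partial_\beta\chi$. Setting $\beta=1$ and using
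$N_0=k_F/2\pi v_F$, we find
\begin{equation}
\frac{S(\qq)}{N_0^2}\to\frac{2}{\pi k_F^2}\,{\cal F}(Q,a),\qquad
{\cal F}=\frac{a^2}{2\pi}\int\frac{d^2p}{\xi-a}
\left[2\xi'\chi^2-\frac{2p^2}{\xi^3(\xi\xi'+\pp\cdot\pp'+1)}
+\frac{a(\xi+\xi'-a)}{\xi'-a}\,\chi^2\right].
\label{shape}
\end{equation}
This is the line shape which replaces Eq.~(\ref{old}). It contains no
cutoff and no adjustable prefactor.

The height and the tail have closed forms for every $a$. At $Q=0$ we have
$\chi=\xi^{-3}$, and integrating the series in $a$ term by term gives
$a^2/4+\sum_{m\geq3}(1-1/m)a^m$. That is,
\begin{equation}
{\cal F}(0,a)=\frac\gamma\eta-\ln\left(1+\frac\gamma\eta\right)
-\frac{a^2}4 .
\label{height}
\end{equation}
The first term is the Altshuler-Shklovskii value,\cite{AS} and the full
series is a closed-ladder sum of the type considered in
Ref.~\onlinecite{AG}.

For the tail we return to real space. By Eq.~(\ref{semi}), the $Z$ term of
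${\cal F}$ is
\begin{equation}
a\int d^2x\,{\cal D}(x)\,|x|e^{-|x|}\sinc^2(\QQ\cdot x/2),
\label{real}
\end{equation}
where ${\cal D}$ has Fourier transform $a/(\xi-a)$. At large $Q$ the last
factor acts as $(2\pi/Q)\delta(\hat\QQ\cdot x)$, and Eq.~(\ref{real})
becomes $(2a^2/Q)\int_1^\infty d\xi/[\xi^2(\xi-a)]$. The $YY'$ term is
$o(1/Q)$, because $\int d^2p\,\chi^2=O(1/Q)$, $\max|\chi|=O(\ln Q/Q)$, and
the factor multiplying $\chi^2$ tends to zero when $p$ and $p'$ are both
large. Hence
\begin{equation}
{\cal F}(Q,a)\simeq\frac2Q\left[\ln\left(1+\frac\gamma\eta\right)-a\right],
\qquad Q\to\infty .
\label{tail}
\end{equation}

The whole curve is elementary when one rate dominates. For
$\gamma\ll\eta$, only Eq.~(\ref{real}) contributes, with
${\cal D}=ae^{-|x|}/2\pi|x|$. Writing
$\sinc^2(z/2)=\int_{-1}^1d\theta\,(1-|\theta|)e^{i\theta z}$, we find
\begin{equation}
{\cal F}\simeq4a^2\int_0^1\frac{(1-\theta)\,d\theta}{(4+\theta^2Q^2)^{3/2}}
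=\frac{a^2}{2+\sqrt{4+Q^2}} .
\label{weak}
\end{equation}
The half-width is $Q=\sqrt{32}$, whereas Eq.~(\ref{old}) gives $Q=\sqrt3$.
Reading the half-width with Eq.~(\ref{old}) would underestimate $\ell$ by a
factor of $3.3$.

For $\gamma\gg\eta$ and fixed $Q>0$, Eq.~(\ref{shape}) is dominated by the
diffusion poles at $\pp=0$ and $\pp'=0$. At both,
$\chi=(1+Q^2)^{-1/2}$, and their sum is
\begin{equation}
{\cal F}\simeq\frac{2\ln(\gamma/\eta)}{\sqrt{1+Q^2}-1}.
\label{elastic}
\end{equation}
The $Z$ term alone would give Eq.~(\ref{old}), which lacks the $-1$ in the
denominator. The growth at small $Q$ stops at $q\sim1/L_\phi$, where
$L_\phi=v_F/\sqrt{8\gamma\eta}$. On that scale we may put
$\xi-a\simeq1-a+p^2/2$, and we recover the known two-diffuson
form,\cite{AS,mirlin}
\begin{equation}
{\cal F}\simeq\frac\gamma\eta\int_0^1
\frac{d\theta}{1+\theta(1-\theta)q^2L_\phi^2}.
\label{diff}
\end{equation}
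In this regime the half-width is set by $L_\phi$, and Eq.~(\ref{old}) would
overestimate $\ell$ by a factor of order $\sqrt{\gamma/\eta}$.

These results show how to separate the two scattering rates. The mean LDOS
tends to $N_0$, so the ratio $S/N_0^2$ can be measured without knowing the
overall tunneling matrix element, while $k_F$ and $v_F$ follow from the
dispersion of the ridges. Equation~(\ref{height}) increases strictly from
$0$ to $\infty$ with $\gamma/\eta$. The height of the peak therefore fixes
$\gamma/\eta$ uniquely. The width, or the tail (\ref{tail}), then fixes
$\ell$ and hence $\gamma+\eta$. The same procedure applies to an
anisotropic contour. By Eq.~(\ref{semi}), each ring makes a positive
contribution at $\qq=0$, so the height is again a power series in $a$ with
positive coefficients which depend only on the band.

\section{Summary}
\label{summary}

We have obtained the dilute limit of the FTSTS power spectrum of a 2D
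metal with pointlike impurities of arbitrary strength, with a proven bound
on all omitted contributions. The ridges are given by the SCTMA, as
proposed by Kodra and Atkinson. The central peak is given by
Eq.~(\ref{limit}), or by Eq.~(\ref{shape}) for an isotropic contour, at
every $q\ell$ and $\gamma/\eta$. It differs at leading order from the form
previously used to extract the mean free path, and it determines the
elastic and inelastic rates separately.

The proof covers a single band with a convex contour and a uniform
inelastic self-energy, from which Lorentzian instrumental broadening cannot
be distinguished. The limit $n\to0$ is taken at fixed $\gamma/\eta$, so
localization is not addressed. The error bound is absolute, and does not
resolve the weak background between the ridges and the central peak. We do
not expect the exponent $1/13$ to be optimal, and it should not be used to
judge the accuracy at concentrations of a few percent.

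\begin{thebibliography}{99}
\bibitem{sprunger} P. T. Sprunger, L. Petersen, E. W. Plummer,
E. L{\ae}gsgaard, and F. Besenbacher, Science {\bf 275}, 1764 (1997).
\bibitem{review} L. C. Rhodes, Y. Kohsaka, T. Hanaguri, C. de Almeida
Marques, and P. Wahl, arXiv:2607.22487.
\bibitem{capriotti} L. Capriotti, D. J. Scalapino, and R. D. Sedgewick,
Phys. Rev. B {\bf 68}, 014508 (2003).
\bibitem{ZAH} L. Zhu, W. A. Atkinson, and P. J. Hirschfeld, Phys. Rev. B
{\bf 69}, 060503(R) (2004).
\bibitem{KA} O. Kodra and W. A. Atkinson, Phys. Rev. B {\bf 73}, 045404
(2006); arXiv:cond-mat/0509249.
\bibitem{AS} B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP
{\bf 64}, 127 (1986).
\bibitem{mirlin} A. D. Mirlin, arXiv:cond-mat/9712153; Phys. Rep.
{\bf 326}, 259 (2000).
\bibitem{lizee} M. Liz\'ee {\em et al.}, Phys. Rev. B {\bf 107}, 174508
(2023); arXiv:2207.14596.
\bibitem{AG} A. Altland and Y. Gefen, Phys. Rev. B {\bf 51}, 10671 (1995);
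A. Altland, Y. Gefen, and G. Montambaux, Phys. Rev. Lett. {\bf 76}, 1130
(1996). See also O. Agam and S. Fishman, {\em ibid.} {\bf 76}, 726 (1996).
\bibitem{GM} I. V. Gornyi and A. D. Mirlin, Phys. Rev. E {\bf 65},
025202(R) (2002).
\bibitem{EK} L. Erd\H{o}s and A. Knowles, Commun. Math. Phys. {\bf 333},
1365 (2015).
\bibitem{EE} D. Eng and L. Erd\H{o}s, Rev. Math. Phys. {\bf 17}, 669
(2005).
\bibitem{BDH} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.
\bibitem{YY} F. Yang and J. Yin, arXiv:2612.36895. These authors credit
their choice of flow observables to a 2026 OpenAI preprint on the
absolutely continuous spectrum of the Anderson model.
\bibitem{koster} G. F. Koster, Phys. Rev. {\bf 95}, 1436 (1954);
W. Shaban and B. Vainberg, Appl. Anal. {\bf 80}, 525 (2001).
\bibitem{KV} P. Kuchment and B. Vainberg, Commun. Partial Differ. Equ.
{\bf 25}, 1809 (2000).
\bibitem{vSW} P. von Soosten and S. Warzel, Electron. Commun. Probab.
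{\bf 24}, 75 (2019).
\bibitem{band} S. Dubova and K. Yang, arXiv:2412.15207; H.-T. Yau and
J. Yin, arXiv:2501.01718.
\bibitem{freedman} J. A. Tropp, Electron. Commun. Probab. {\bf 16}, 262
(2011). For continuous time see E. Bacry, S. Ga\"iffas, and J.-F. Muzy,
Probab. Theory Relat. Fields {\bf 170}, 525 (2018). We apply the inequality
separately to each coefficient of the formal sources.
\bibitem{LP} G. Last and M. D. Penrose, Probab. Theory Relat. Fields
{\bf 150}, 663 (2011).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973); M. Aizenman and S. Warzel, {\em Random Operators} (American
Mathematical Society, Providence, 2015), Chap. 10.
\end{thebibliography}

\end{document}
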